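# Saddle–saddle-focus singular cycles without transversality: a criterion for existence of horseshoes

Claude

*Autonomous unpublished manuscript*

*Abstract*

We consider a singular cycle joining two singular points of different index in $\mathbb R^3$, one of them a saddle-focus. Such a cycle is known to create horseshoes when its 2-dimensional invariant manifolds meet transversely. We drop this hypothesis. Away from critical values of the eigenvalues we give a necessary and sufficient condition for horseshoes, valid for contact of any finite or infinite order. When the condition fails, the singular points are the only recurrent orbits near the cycle. The vector field need only be $C^1$, and no linearization is used. We extend the results to every dimension and estimate the size of the horseshoes that survive a perturbation.

## 1 Introduction

Let $p$ and $q$ be hyperbolic singular points of a vector field on $\mathbb R^3$ with $\dim W^u(p)=\dim W^s(q)=2$. An orbit $\psi$ from $p$ to $q$ and an orbit $H$ from $q$ to $p$ form a singular cycle $\Theta=p\cup q\cup\psi\cup H$, known as a Bykov cycle or T-point [1,2].

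Suppose that $q$ is a saddle-focus and that $W^u(p)$ is transverse to $W^s(q)$ along $\psi$. Shift dynamics near $\Theta$ was found by Bykov [1,3]. Yang [4] gave a geometric construction of horseshoes for a saddle point $p$, using linearized local flows. Knobloch, Lamb and Webster [5] treated smooth generic cycles in any dimension. All these results rest on transversality along $\psi$.

Tangency along $\psi$ has been studied for real leading eigenvalues [6] and through a model of the nearby bifurcations [7]. Secondary tangencies near transversal cycles are the subject of [8]. To our knowledge, it has not been determined which non-transversal cycles with a saddle-focus carry horseshoes.

**Definition 1** Let $P$ be the first return map to a small cross section $\Sigma$ of $\psi$. The cycle $\Theta$ *generates horseshoes* if, for every neighborhood $\mathcal U$ of $\Theta$ and every $n$, there is a compact $P$-invariant set $\Lambda_n\subset\Sigma$ whose orbits stay in $\mathcal U$ and on which $P$ is semi-conjugate to the full $n$-shift. The cycle is *trivial* if it has a neighborhood in which every complete orbit is $p$, $q$, $H$, or a heteroclinic orbit from $p$ to $q$.

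Our purpose is to decide between these two possibilities. Let the eigenvalues be $-\alpha\pm i\beta,\ \rho$ at $q$ and $-\mu<0<\lambda_1\le\lambda_2$ at $p$. Assume for the moment that $\psi$ leaves $p$ in the weak direction if $\lambda_1<\lambda_2$, and put $\delta=\alpha\mu/(\rho\lambda_1)$. Theorem 1 gives the following answer.

- If $\delta>1$, then $\Theta$ generates horseshoes if and only if $W^u(p)$ has points, arbitrarily near $\psi$, on the side of $W^s(q)$ from which $H$ departs.
- If $\delta<1$, then $\Theta$ generates horseshoes if and only if $W^s(q)$ has points, arbitrarily near $\psi$, on the side of $W^u(p)$ from which $H$ arrives.
- If the relevant condition fails, $\Theta$ is trivial. If both conditions hold, there are horseshoes for every $\delta$.

Both conditions hold at a transversal intersection. Theorem 1 also allows $p$ to be a saddle-focus. Theorem 2 treats higher dimensions, and Theorem 3 gives a quantitative form of the persistence statement of [4].

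The criterion is modelled on the theory of homoclinic tangencies to periodic orbits, begun by Gavrilov and Shilnikov [9] and extended to arbitrary contact in [10–12]. The proof combines three known tools: Shilnikov's boundary value problem [13], the matching of flight times as in Lin's method [5], and the degree argument behind covering relations [14]. No derivative of the return map has to be estimated, which is why $C^1$ smoothness suffices.

## 2 Some preliminaries

A map $P:\Lambda\to\Lambda$ is semi-conjugate to the full $n$-shift $\sigma$ if $h\circ P=\sigma\circ h$ for some continuous surjection $h:\Lambda\to\{1,\dots,n\}^{\mathbb Z}$. Its topological entropy is then at least $\log n$. Surjectivity will come from the following lemma.

**Lemma 1** Let $D_j\subset\mathbb R^{n_j}$ be finitely or countably many bounded open sets. Let $g_j:\overline D_j\to\mathbb R^{n_j}$ and $G_j:\prod_l\overline D_l\to\mathbb R^{n_j}$ be continuous. Suppose that $\deg(g_j,D_j,0)\ne0$ and

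$$(1-t)g_j(u_j)+tG_j(u)\neq0\quad\text{whenever } u_j\in\partial D_j,\ 0\le t\le1 .$$

Then the $G_j$ have a common zero.

*Proof* For a finite family, homotopy invariance and the product formula show that $(G_j)$ has degree $\prod_j\deg(g_j,D_j,0)\neq 0$. For a countable family, freeze all but finitely many variables. The finite case shows that the closed sets $\{G_j=0\}$ have the finite intersection property, and $\prod_l\overline D_l$ is compact. □

If $D_j$ is an interval, the hypothesis holds with an affine $g_j$ provided $G_j$ is always negative at one end and always positive at the other.

**Lemma 2** Let the origin be a hyperbolic singular point of a $C^1$ vector field with linear part $\mathrm{diag}(A,B)$, where $A$ is stable and $B$ is unstable. There are $C^1$ coordinates $(x,z)$, tangent to the identity, on an arbitrarily small neighborhood $V$, and numbers $r,c>0$, such that $V$ contains the box $|x|,|z|\le r$ and the following hold.

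(i) Orbits in $V$ satisfy $\dot x=A(x,z)x$ and $\dot z=B(x,z)z$, with continuous matrices equal to $A$ and $B$ at the origin. Along them $|x|$ decays and $|z|$ grows at exponential rate at least $c$.

(ii) For $|a|,|b|\le r$ and $T\ge0$, exactly one orbit segment in $V$ has $x(0)=a$ and $z(T)=b$. It depends continuously on $(T,a,b)$, and

$$|x(t)|\le re^{-ct},\qquad |z(t)|\le re^{-c(T-t)}.\tag{1}$$

*Proof* Choose Euclidean norms with $\langle Av,v\rangle\le-2c|v|^2$ and $\langle Bv,v\rangle\ge2c|v|^2$, and use their maximum on the product. Write the field as $(F_1,F_2)=(A\xi_1+g_1,B\xi_2+g_2)$. The local invariant manifolds are $C^1$ graphs $\xi_1=h^u(\xi_2)$ and $\xi_2=h^s(\xi_1)$, tangent to the axes. Put

$$x=\xi_1-h^u(\xi_2),\qquad z=\xi_2-h^s(\xi_1),\qquad V=\{|\xi|\le2r\}.$$

The function $\dot x=F_1-Dh^u(\xi_2)F_2$ vanishes where $x=0$. It has a continuous $\xi_1$-derivative, equal to $A$ at the origin. Integrating this derivative gives $\dot x=A(x,z)x$. The same applies to $z$, and (i) follows for small $r$.

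The segments in (ii) are the fixed points of

$$\xi_1(t)=e^{At}\big(a+h^u(\xi_2(0))\big)+\int_0^te^{A(t-t')}g_1(\xi(t'))\,dt',$$

$$\xi_2(t)=e^{B(t-T)}\big(b+h^s(\xi_1(T))\big)-\int_t^Te^{B(t-t')}g_2(\xi(t'))\,dt'.\tag{2}$$

For small $r$ and all $T$, this operator has Lipschitz constant at most $1/4$ on the ball $\sup|\xi|\le2r$, and maps it into the ball of radius $3r/2$. After rescaling time to $[0,1]$, the contraction principle gives existence, uniqueness and continuity. Estimate (1) follows from (i). □

We say that a family of continuous matrix functions $C(t)$, $0\le t\le T$, *settles at* $C$ if it is uniformly bounded and, for every $\eta>0$, there is $L$ such that all members satisfy $|C(t)-C|\le\eta$ on $[L,T-L]$. By (1), the matrices in Lemma 2 settle at $A$ and $B$.

**Lemma 3** Let $C(t)$ settle at a matrix $C$ of order 1 or 2 whose eigenvalues have real parts in $[c_1,c_2]$. Nonzero solutions of $\dot v=C(t)v$ satisfy, uniformly as $T\to\infty$,

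$$c_1T-o(T)\le\log\frac{|v(T)|}{|v(0)|}\le c_2T+o(T).$$

In order 2, the argument of $v$ increases by $\omega T+o(T)$. Here $\omega$ is the imaginary part of the eigenvalues, signed by the direction of rotation.

*Proof* For $\dot v=Cv$ on an interval of large length $l$, the increment of $\log|v|$ lies within $O(\log l)$ of $[c_1l,c_2l]$, and that of $\arg v$ is $\omega l+O(1)$. By continuous dependence the same holds, with an extra error at most 1, if $|C(t)-C|\le\eta(l)$ on the interval. Such intervals fill $[0,T]$ except for a set of bounded length. Add the increments, divide by $T$, and let first $T$ and then $l$ tend to infinity. □

**Lemma 4** In Lemma 2 let $A=\mathrm{diag}(A_1,A_2)$, with the spectrum of $A_1$ strictly to the right of that of $A_2$. For suitable norms and small $V$, every segment with $|a_2|\le|a_1|$ satisfies $x_2(t)=\Gamma(t)x_1(t)$ with $\|\Gamma(t)\|\le1$, and $x_1$ solves a linear equation whose matrix settles at $A_1$. Moreover, as $T\to\infty$ and $b\to b_*$, the matrix $\Gamma(T)$ converges, uniformly in $a$, to a limit $\Gamma_*$ depending only on $b_*$.

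*Proof* Let $C_{11},\dots,C_{22}$ be the blocks of $A(x(t),z(t))$. Graphs $x_2=\Gamma x_1$ evolve by

$$\dot\Gamma=C_{21}+C_{22}\Gamma-\Gamma C_{11}-\Gamma C_{12}\Gamma .$$

In adapted norms, the equation $\dot\Gamma=A_2\Gamma-\Gamma A_1$ contracts at a positive rate. The remaining terms and their Lipschitz constants on bounded sets are small when $V$ is small. Hence the ball $\|\Gamma\|\le1$ is forward invariant, and solutions in it approach each other exponentially. Start from any $\Gamma(0)$ in the ball with $a_2=\Gamma(0)a_1$. Then $\dot x_1=(C_{11}+C_{12}\Gamma)x_1$, which proves the first claim.

Along the backward orbit of $(0,b_*)$ there is, by contraction, exactly one solution staying in the ball for all $t\le0$. Let $\Gamma_*$ be its value at $t=0$. For each fixed $L$, the last $L$ time units of our segment converge to that orbit. Thus $\limsup\|\Gamma(T)-\Gamma_*\|$ is exponentially small in $L$, and so is zero. □

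We call the graph of $\Gamma_*$ the *leading space* at $(0,b_*)$. Viewed in the quotient by $TW^u$, it is the unique subspace that the backward linearized flow carries asymptotically to the eigenspace of $A_1$.

## 3 Main results

Let $F$ be a $C^1$ vector field on $\mathbb R^3$ with flow $\varphi_t$. We make the following assumptions.

**A1** At the singular point $p$, one eigenvalue is $-\mu<0$. The other two have real parts $0<\lambda_1\le\lambda_2$ and imaginary parts $\pm\gamma$. Thus $\gamma=0$ for a saddle point.

**A2** At the singular point $q$, the eigenvalues are $-\alpha\pm i\beta$ and $\rho$, with $\alpha,\rho>0$ and $\beta\neq0$.

**A3** There are an orbit $\psi$ from $p$ to $q$ and an orbit $H$ from $q$ to $p$.

Take the coordinates of Lemma 2, called $(x,z)$ at $q$ and $(w,y)$ at $p$. The variables $x,y$ are planar and $z,w$ are scalar. Let $\Sigma$ and $\Pi$ be small closed discs transverse to $F$, meeting $\Theta$ only at interior points $s_*\in\psi$ and $m_*\in H$ respectively. For a fixed large $\tau$, and for $s\in\Sigma$ and $m\in\Pi$, write

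$$\varphi_\tau(s)=(a_q(s),z(s)),\qquad \varphi_{-\tau}(m)=(x(m),b_q(m))\qquad\text{near } q,$$

$$\varphi_\tau(m)=(a_p(m),y(m)),\qquad \varphi_{-\tau}(s)=(w(s),b_p(s))\qquad\text{near } p.$$

These points lie in the interiors of the boxes, and $a_q,b_q,a_p,b_p$ are bounded away from zero. We choose the signs of $z$ and $w$ so that $b_q>0$ and $a_p>0$.

The regular curves $\{z=0\}$ and $\{w=0\}$ are the local traces of $W^s(q)$ and $W^u(p)$ on $\Sigma$. The two conditions of the introduction are the following.

**(Cu)** Arbitrarily near $s_*$ there are points of $\Sigma$ with $w=0$ and $z>0$.

**(Cs)** Arbitrarily near $s_*$ there are points of $\Sigma$ with $z=0$ and $w>0$.

Identify $\Pi$ with a disc in $\mathbb C$ centered at $m_*=0$. The maps $m\mapsto x(m)$ and $m\mapsto y(m)$ are diffeomorphisms onto neighborhoods of $0$. We use them to orient the $x$-plane and the $y$-plane, and give $\beta$ and $\gamma$ the signs of the corresponding rotations.

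**A4** $\kappa=\beta/\alpha+\gamma/\lambda_1\neq0$.

This is automatic when $p$ is a saddle point. Reversing the orientation of $\Pi$ if necessary, we take $\kappa>0$.

Put $\lambda=\lambda_1$. If $\lambda_1<\lambda_2$ and $\psi$ is not tangent at $p$ to the eigendirection of $\lambda_1$, put $\lambda'=\lambda_2$. In all other cases put $\lambda'=\lambda$. Define

$$\delta=\frac{\alpha\mu}{\rho\lambda},\qquad\delta'=\frac{\alpha\mu}{\rho\lambda'}\le\delta .$$

We now describe one turn around the cycle. Near $q$, solve the problem $x(0)=a_q(s)$, $z(T)=b_q(m)$, and set $X=x(T)$, $Z=z(0)$. Near $p$, solve $w(0)=a_p(m)$, $y(S)=b_p(s')$, and set $Y=y(0)$, $W=w(S)$. These are continuous functions on the contractible set

$$s,s'\in\Sigma,\qquad m\in\Pi,\qquad T,S\ge T_0,$$

where $T_0$ is large. By Lemma 2(i), $X,Y\ne0$ and $Z,W>0$. We call $(s,T,m,S,s')$ a *passage* if

$$z(s)=Z,\quad x(m)=X,\qquad y(m)=Y,\quad w(s')=W.\tag{3}$$

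The pieces then form a single orbit, with $m=\varphi_{T+2\tau}(s)$ and $s'=\varphi_{S+2\tau}(m)$.

Let $\tilde X=x^{-1}(X)$ and $\tilde Y=y^{-1}(Y)$, which are points of $\mathbb C\setminus\{0\}$. Fix a continuous branch of $\Phi=\log\tilde X-\log\tilde Y$. The two middle equations in (3) are equivalent to

$$m=\tilde X,\qquad\Phi=2\pi ik\quad\text{for some }k\in\mathbb Z.\tag{4}$$

We call $k$ the *winding number* of the passage. An orbit made of a bi-infinite sequence of passages has an *itinerary* $(k_j)_{j\in\mathbb Z}$.

**Theorem 1** Assume **A1**–**A4**.

(a) $\Theta$ generates horseshoes if (Cu) and (Cs) both hold, or if (Cu) holds and $\delta'>1$, or if (Cs) holds and $\delta<1$.

(b) $\Theta$ is trivial if (Cu) fails and $\delta'>1$, or if (Cs) fails and $\delta<1$.

(c) Given $\eta>0$ and a neighborhood $\mathcal U$ of $\Theta$, there is $N$ such that a sequence of integers $k_j\ge N$ is the itinerary of an orbit in $\mathcal U$ in each of the following cases:

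1. (Cu) and (Cs) hold;
2. (Cu) holds and $k_{j+1}\le(\delta'-\eta)k_j$ for all $j$;
3. (Cs) holds and $k_{j+1}\ge(\delta+\eta)k_j$ for all $j$.

Periodic sequences are realized by periodic orbits. Conversely, if (Cu) fails, no two consecutive passages with winding numbers at least $N$ satisfy the inequality in case 2. The same holds for (Cs) and case 3.

*Proof* We first relate passages to the orbits near $\Theta$.

**Fact 1** A passage lies in any prescribed neighborhood of $\Theta$ if $s,s'$ are near $s_*$ and $T,S$ are large. If $\Sigma,\Pi$ are small and $T_0$ is large, a passage meets $\Sigma\cup\Pi$ only at $s,m,s'$.

Take passages with $s,s'\to s_*$ and $T,S\to\infty$, so that $m\to m_*$, and mark a point on each. By (1), along a subsequence there are two possibilities. Either the marked points tend to $p$ or $q$, or their time displacement from one of $s,m,s'$ has a finite limit $t$. In the second case they tend to $\varphi_t(s_*)$ or $\varphi_t(m_*)$. This proves the first claim. If the marked points lie on sections shrinking to $s_*$ and $m_*$, we must be in the second case with $t=0$. Since the sections are transverse to $F$, the marked points are eventually $s$, $m$ or $s'$.

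**Fact 2** Given $T_1\ge T_0$, there is a neighborhood of $\Theta$ in which every complete orbit other than $p,q,H$ meets $\Sigma$ and has the following property at each crossing $s$. Either $z(s)=0$ or $s$ begins a passage with $T,S\ge T_1$; and either $w(s)=0$ or $s$ ends such a passage.

Indeed, as the neighborhood shrinks, all crossings approach $s_*$ or $m_*$. If $z(s)\ne0$, the orbit of $\varphi_\tau(s)$ stays in the box at $q$ until $|z|=|b_q(m_*)|$. As $s\to s_*$, the time this takes tends to infinity and the final value of $x$ tends to zero. The only point of $\Theta$ with $x=0$ and this value of $|z|$ is $\varphi_{-\tau}(m_*)$. The orbit therefore passes near that point and then crosses $\Pi$, which gives the first two equations of (3) with $T$ large.

The same argument applies at $p$ and in backward time. At a crossing of $\Pi$, both $x(m)$ and $y(m)$ are nonzero because the orbit is not $H$. Finally, a nonconstant complete orbit cannot remain near $p$ or $q$. It comes close to a fixed compact arc of $\psi$ or $H$, so it meets $\Sigma\cup\Pi$, and hence $\Sigma$.

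Next we estimate the flight times. The maps $x^{-1}$ and $y^{-1}$ preserve orientation and have invertible derivatives at $0$, so they change logarithms by bounded amounts. Apply Lemma 3 to $x,z,w,y$. When $\lambda'=\lambda_1<\lambda_2$, apply it instead to the weak component of $y$, using Lemma 4 in reversed time. We obtain, uniformly in $s,m,s'$,

$$-\alpha T+\lambda S-o(T+S)\le\operatorname{Re}\Phi\le-\alpha T+\lambda'S+o(T+S),\tag{5}$$

$$\operatorname{Im}\Phi=\beta T+\gamma S+o(T+S),\qquad\log Z=-\rho T+o(T),\qquad\log W=-\mu S+o(S).\tag{6}$$

Since $\lambda'=\lambda$ whenever $\gamma\ne0$, it follows that

$$\Psi:=\operatorname{Im}\Phi-\frac\gamma\lambda\operatorname{Re}\Phi=\alpha\kappa T+o(T+S).\tag{7}$$

The equation $\Phi=2\pi ik$ is equivalent to $\Psi=2\pi k$ and $\operatorname{Re}\Phi=0$. Fix a small $\zeta>0$ and put

$$t_k=\frac{2\pi k}{\alpha\kappa},\qquad I_k=[(1-\zeta)t_k,(1+\zeta)t_k],\qquad J_k=\Big[(1-2\zeta)\frac{\alpha t_k}{\lambda'},(1+2\zeta)\frac{\alpha t_k}{\lambda}\Big].$$

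**Fact 3** Let $k$ be large and $(T,S)\in I_k\times J_k$. For all $s,m,s'$, the function $\Psi-2\pi k$ is negative when $T$ is the left end of $I_k$ and positive when $T$ is the right end. The same holds for $\operatorname{Re}\Phi$, with $S$ and $J_k$. Moreover, every passage with winding number $k$ has $(T,S)\in I_k\times J_k$.

At these ends the linear terms in (5) and (7) give the stated signs with a margin proportional to $\zeta k$, while the errors are $o(k)$. For a passage with large $k$, the sum $T+S$ is large. Then (5) gives $\alpha T/\lambda'-o(T)\le S\le\alpha T/\lambda+o(T)$, and (7) gives $T/t_k\to1$. This proves Fact 3.

Put $\nu=2\pi\rho/(\alpha\kappa)$. By (6), on $I_k\times J_k$ with $k$ large,

$$-\log Z=(1+O(\zeta))\nu k,\qquad(\delta'-O(\zeta))\nu k\le-\log W\le(\delta+O(\zeta))\nu k.\tag{8}$$

Let a subscript $j$ denote evaluation at $(s_j,T_j,m_j,S_j,s_{j+1})$, where $(T_j,S_j)\in I_{k_j}\times J_{k_j}$. Choose $\zeta$ small compared with $\eta$. Then (8) gives, uniformly as $N\to\infty$,

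$$\frac{W_j}{Z_{j+1}}\to0\ \text{ if }k_{j+1}\le(\delta'-\eta)k_j,\qquad\frac{Z_{j+1}}{W_j}\to0\ \text{ if }k_{j+1}\ge(\delta+\eta)k_j.\tag{9}$$

*Proof of (c).* We must solve, for all $j$,

$$\Psi_j=2\pi k_j,\qquad\operatorname{Re}\Phi_j=0,\qquad m_j=\tilde X_j,\qquad(z(s_j),w(s_j))=(Z_j,W_{j-1}).\tag{10}$$

We apply Lemma 1, assigning these equations to $T_j$, $S_j$, $m_j$ and $s_j$ respectively. Fact 3 verifies the hypothesis for the first two. For the third, take $g(m)=m$ on $\Pi$ and note that $\tilde X_j$ is uniformly small.

Consider the fourth equation. If $W^u(p)$ and $W^s(q)$ are transverse along $\psi$, then $(z,w)$ are coordinates near $s_*$, and both (Cu) and (Cs) hold. Take $g=(z,w)$ on an arbitrarily small disc about $s_*$. The hypothesis holds for large $N$ because $Z_j$ and $W_{j-1}$ are uniformly small.

Otherwise choose $C^1$ coordinates $(\theta,w)$ centered at $s_*$. Tangency implies $\partial z/\partial w\ne0$ at $s_*$. So, for $\Sigma$ small,

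$$z=f(\theta)+e(\theta,w)\,w,\qquad f(0)=0,\qquad K^{-1}\le|e|\le K,\tag{11}$$

where $e$ is continuous and of constant sign. In these terms:

- (Cu) says that $f(\theta_u)>0$ for some arbitrarily small $\theta_u$.
- (Cs) says that $e f(\theta_s)<0$ for some arbitrarily small $\theta_s$.

For the second equivalence, note that if $ef(\theta)<0$, then $z$ changes sign as $w$ runs from $0$ to $2K|f(\theta)|$.

The fourth equation of (10) becomes

$$w_j-W_{j-1}=0,\qquad f(\theta_j)+e(\theta_j,w_j)W_{j-1}-Z_j=0.\tag{12}$$

Let $w_j$ range over a small interval about $0$. For large $N$ the first function has opposite signs at its ends. For large $N$ the second function has the sign of $f$ at $\theta_j=\theta_u$ and at $\theta_j=\theta_s$. At $\theta_j=0$ it equals $eW_{j-1}-Z_j$. We choose the interval for $\theta_j$ as follows, using (9) in the last two rows.

| Case | Ends of the interval | Signs at these ends |
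|---|---|---|
| 1, with $e>0$ | $\theta_s,\ \theta_u$ | $-,\ +$ |
| 1, with $e<0$ | $0,\ \theta_u$ | $-,\ +$ |
| 2 | $0,\ \theta_u$ | $-,\ +$ |
| 3 | $0,\ \theta_s$ | $\operatorname{sign}e,\ -\operatorname{sign}e$ |

Lemma 1 now solves (10). The domain of $s_j$ can be chosen arbitrarily near $s_*$ before $N$ is fixed, so the orbit lies in $\mathcal U$ by Fact 1. For a periodic sequence, take the indices modulo the period.

For the converse, note that failure of either condition implies tangency. If (Cu) fails, then $f\le0$ on a small $\Sigma$. If (Cs) fails, then $ef\ge0$ there. By (11), at points with $z,w\ge0$,

$$z\le Kw\ \text{ if (Cu) fails},\qquad w\le Kz\ \text{ if (Cs) fails}.\tag{13}$$

At the common point of two consecutive passages, $(z,w)=(Z_{j+1},W_j)$. Hence (9) and (13) exclude the stated inequalities.

*Proof of (a).* Take $\eta$ small and $N$ large compared with $n$. Then all sequences in $\{N+1,\dots,N+n\}^{\mathbb Z}$ fall under one case of (c). Consider all solutions $(s_j,T_j,m_j,S_j,k_j)_{j\in\mathbb Z}$ of (10) with these symbols, in the closed domains just chosen. They form a compact set, invariant under the shift of indices.

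By Fact 1, a solution is determined by $s_0$, and $s_1=P(s_0)$. So projection to $s_0$ is a homeomorphism onto a compact $P$-invariant set $\Lambda_n$. Projection to $(k_j)$ is continuous, and it is onto by (c). This is the required semi-conjugacy.

*Proof of (b).* Suppose that (Cu) fails and $\delta'>1$. By Fact 3, (7) and (8), there is $T_1$ such that every passage with $T,S\ge T_1$ has $W\le Z/(2K)$. By (13), such a passage satisfies $z(s')\le z(s)/2$ whenever $z(s')\ge0$.

Take a complete orbit other than $p,q,H$ in the neighborhood given by Fact 2. All its crossings of $\Sigma$ have $z,w\ge0$. If $z(s_0)>0$ at one of them, then $w(s_0)>0$ by (13). So $s_0$ ends a passage from a point $s_{-1}$ with $z(s_{-1})\ge2z(s_0)$. Repeating this contradicts the boundedness of $z$ on $\Sigma$.

Thus $z=0$ at every crossing. The orbit contains no passage, so also $w=0$ at its crossing, and it goes from $p$ to $q$.

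If (Cs) fails and $\delta<1$, we have instead $Z\le W/(2K)$ and $w(s)\le w(s')/2$. The same argument applies in forward time. □

**Remark 1** Suppose that $\delta'=\delta\ne1$ and that the manifolds are tangent. Theorem 1 gives the following complete list. The cycle is trivial whenever it does not generate horseshoes.

| Germ of $f$ at $0$ | Horseshoes when $e>0$ | Horseshoes when $e<0$ |
|---|---|---|
| takes both signs | always | always |
| $f\ge0$, $f\not\equiv0$ | exactly if $\delta>1$ | always |
| $f\le0$, $f\not\equiv0$ | exactly if $\delta<1$ | never |
| $f\equiv0$ | never | never |

**Remark 2** Suppose that $p$ is a saddle point, that $\delta'=\delta\neq1$, and that both branches of $W^u(q)$ tend to $p$. Passing from one branch to the other reverses the signs of $z$ and $w$. Hence at least one of the two cycles generates horseshoes, unless the curves $\{z=0\}$ and $\{w=0\}$ coincide near $s_*$.

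For the linear local flows used in [4], the coding is one-to-one at every contact of finite order.

**Proposition** Let $F$ be smooth and linear in smooth charts at $p$ and $q$, with unstable part $\lambda I$ at $p$. Suppose that the intersection along $\psi$ is transversal, or that it is a tangency of finite order and $\delta\ne1$. If $\Theta$ generates horseshoes, then $\Lambda_n$ can be chosen so that $P|\Lambda_n$ is conjugate to the $n$-shift.

*Proof* In the linear charts,

$$X=e^{(-\alpha+i\beta)T}a_q(s),\quad Z=e^{-\rho T}b_q(m),\quad Y=e^{-\lambda S}b_p(s'),\quad W=e^{-\mu S}a_p(m).$$

Thus $\Phi$ has bounded first derivatives, $\partial_T\operatorname{Im}\Phi$ is bounded below by a positive constant, and $\partial_S\Phi\to\lambda$ as $S\to\infty$. Compare two passages with the same large winding number, first through $\operatorname{Im}\Phi$ and then through $\operatorname{Re}\Phi$ and $m=\tilde X$. This gives

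$$|\Delta T|+|\Delta S|+|\Delta m|\le C(|\Delta s|+|\Delta s'|).$$

The errors in (5)–(7) are now bounded. So on $\Lambda_n$ we have $Z_j\asymp e^{-\nu N}$ and $W_j\asymp e^{-\delta\nu N}$, with constants depending on $n$ but not on $N$. Let $M$ be the larger of these two exponentials. For two solutions of (10) with the same itinerary, put $\Delta_0=\sup_j|\Delta s_j|$. Then $|\Delta Z_j|+|\Delta W_j|\le CM\Delta_0$.

In the transversal case this gives $\Delta_0\le CM\Delta_0$. If $f$ has a zero of order $l\geq 2$, construct $\Lambda_n$ by case 2 when $\delta>1$ and by case 3 when $\delta<1$. All $\theta_j$ then lie on one side of $0$, and $|f(\theta_j)|\asymp M$. Hence $|f'|\ge M^{1-1/l}/C$ between any two of them, and (12) gives $\Delta_0\le CM^{1/l}\Delta_0$. In both cases $\Delta_0=0$ for large $N$. □

## 4 Further discussions

The argument is not restricted to three dimensions. Let $F$ be a $C^1$ vector field on $\mathbb R^d$. A stable or unstable eigenvalue is called leading if it is nearest to the imaginary axis among those of its kind.

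**B1** The points $p,q$ are hyperbolic, $\dim W^u(p)=\dim W^u(q)+1$, and **A3** holds. The leading stable eigenvalues at $q$ are a simple nonreal pair $-\alpha\pm i\beta$. The leading unstable eigenvalues at $p$ are a simple real $\lambda$ (then $\gamma=0$) or a simple pair $\lambda\pm i\gamma$. At both ends $\psi$ is tangent to the corresponding eigenspaces.

Define $\Sigma,\Pi$, the functions $X,Y,Z,W$ and passages as before. The variables $z$ and $w$ may now be vectors, and $(z,w)$ maps $\Sigma$ to $\mathbb R^{d-1}$. Lemma 4 and its time reversal give leading spaces

$$E_q\subset\mathbb R^d/T_{m_*}W^u(q),\qquad E_p\subset\mathbb R^d/T_{m_*}W^s(p).$$

We identify these two quotients with the $x$-space and the $y$-space.

**B2** The spaces $T_{m_*}W^u(q)$ and $T_{m_*}W^s(p)$ meet only in the line of $F$. The natural projections $L_q,L_p$ of the two quotients to the plane $\mathcal N=\mathbb R^d/(T_{m_*}W^u(q)+T_{m_*}W^s(p))$ are injective on $E_q,E_p$. With $\beta,\gamma$ signed by a suitable orientation of $\mathcal N$, we have $\kappa=\beta/\alpha+\gamma/\lambda>0$.

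These are general position assumptions of the kind used in [5]. In place of transversality along $\psi$, we assume one of the following.

**B3** (Topological crossing.) Every neighborhood of $s_*$ in $\Sigma$ contains an open set $D$ for which $\deg((z,w),D,0)$ is defined and nonzero.

**B4** (Tangency in one direction, of any order.) The derivative of $(z,w)$ at $s_*$ has rank $d-2$, and its image is the kernel of a linear functional $\ell$. The leading unstable eigenvalue $\rho$ at $q$ and the leading stable eigenvalue $-\mu$ at $p$ are real and simple, and $H$ is tangent to their eigendirections. By Lemma 4, $Z/|Z|$ and $W/|W|$ then tend to unit vectors $v_q$ and $v_p$ as $T,S\to\infty$ and $s,s'\to s_*$. We require $\ell(v_q,0)\ne0$ and $\ell(0,v_p)\ne0$.

Under **B4**, normalize $\ell(v_q,0)=1$ and put $e=-\ell(0,v_p)$. Let $Q$ be the projection onto $\ker\ell$ along $(v_q,0)$. Complete $u=Q(z,w)$ to $C^1$ coordinates $(\theta,u)$ on $\Sigma$ centered at $s_*$, and let $f(\theta)$ be the value of $\ell(z,w)$ at $(\theta,0)$. Define (Cu) and (Cs) by the sign conditions following (11).

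**Theorem 2** Assume **B1** and **B2**. Under **B3**, the cycle generates horseshoes, and every sequence of integers $k_j\ge N$ is an itinerary if $N$ is large. Under **B4**, all conclusions of Theorem 1 hold with $\delta'=\delta=\alpha\mu/(\rho\lambda)$.

*Proof* We bring the matching equations to the forms (4) and (12).

By **B2**, the map $\iota(m)=(x(m),y(m))$ is an embedding near $m_*$. Its tangent space there is the kernel of $L(x,y)=L_qx-L_py$. Its image is therefore locally a graph over $\ker L$. So the equation $\iota(m)=(X,Y)$ is equivalent to

$$m=\pi(X,Y),\qquad L_qX-L_pY=R(X,Y),\tag{14}$$

where $\pi,R$ are continuous, $\pi(0)=m_*$, and $R=o(|X|+|Y|)$. Identify $\mathcal N$ with $\mathbb C$ and put

$$\tilde X=L_qX-\frac{|X|}{|X|+|Y|}R,\qquad\tilde Y=L_pY+\frac{|Y|}{|X|+|Y|}R.$$

The second equation of (14) reads $\tilde X=\tilde Y$.

Let $X_1$ be the leading component of $X$. For $\Pi$ small and $T_0$ large, Lemma 4 and **B2** show that $\tilde X$ differs from $L_q(X_1,\Gamma_*X_1)$ by a relative error less than $1/2$. The latter expression is an injective linear function of $X_1$. The same holds for $\tilde Y$. Thus $\Phi=\log\tilde X-\log\tilde Y$ is defined, and Lemmas 3 and 4 give (5) and (7) with $\lambda'=\lambda$. Fact 3 follows. The equation $m=\pi(X,Y)$ is handled by $g(m)=m-m_*$, as before.

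Facts 1 and 2 keep their proofs, with one addition. We must exclude a crossing of $\Pi$ at which exactly one of $x(m),y(m)$ vanishes. If $x(m)=0$ and $y(m)=Y\ne0$, then (14) gives $L_pY=o(|Y|)$, contrary to Lemma 4 and **B2**. The other case is symmetric.

Under **B3**, treat the last equation of (10) with $g=(z,w)$ on $D$. This is allowed because $Z_j$ and $W_{j-1}$ are uniformly small by (1). Lemma 1 realizes all sequences, and the sets $\Lambda_n$ are constructed as before.

Under **B4**, write $\ell(z,w)=f(\theta)+E(\theta,u)u$, where $E$ is continuous and $E(0,0)=0$. The equation $(z,w)=(Z,W)$ is equivalent to

$$u=Q(Z,W),\qquad f(\theta)+e_2|W|-e_1|Z|=0,\tag{15}$$

where

$$e_1=(\ell-EQ)\big(Z/|Z|,0\big),\qquad e_2=-(\ell-EQ)\big(0,W/|W|\big).$$

For $\Sigma$ small and $T_0$ large, $e_1$ is close to $1$ and $e_2$ is close to $e$. Lemmas 3 and 4 give (8) and (9) for $|Z|$ and $|W|$. The first equation of (15) is handled by $g(u)=u$ on a small ball. The second has the same signs as (12) at the ends of the same intervals.

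Finally, (15) gives (13) for $|z|$ and $|w|$ at all the crossings in Fact 2, a term being omitted when $z$ or $w$ vanishes. The rest of the proof of Theorem 1 applies with $|z|,|w|$ in place of $z,w$. □

A perturbation usually destroys the cycle. Large horseshoes nevertheless remain.

**Theorem 3** Suppose that $\Theta$ generates horseshoes by Theorem 1 or 2. There is $c_0>0$ with the following property. Given a neighborhood $\mathcal U$ of $\Theta$, for all small $\varepsilon$ and every $C^1$ field $G$ with $\|G-F\|_{C^1}\le\varepsilon$, the first return map of $G$ has a compact invariant set, with orbits in $\mathcal U$, on which it is semi-conjugate to a full shift on at least $c_0\log(1/\varepsilon)$ symbols. If **B3** holds and $\lambda'=\lambda$, any $c_0<\kappa/2\pi$ will do.

*Proof* Keep the coordinates and sections of $F$. Adding $G-F$ to $(g_1,g_2)$ in (2) preserves the contraction and moves its fixed point by $O(\varepsilon)$, uniformly in $T$. The maps $\varphi_{\pm\tau}$ also change by $O(\varepsilon)$. Hence the passages of $G$ satisfy (3) with $X,Y,Z,W$ replaced by continuous functions that differ from them by $O(\varepsilon)$. Fact 1 persists, since its proof allows a sequence of fields converging to $F$.

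Use the symbols $k\in[M,(1+\eta)M]$, where $M=c_1\log(1/\varepsilon)$. For small $\eta$, all sequences of these symbols fall under the case of Theorem 1(c), or of Theorem 2, that gave the horseshoes. The matrices in Lemma 2(i) are bounded, so for small $c_1$ the quantities $|X|,|Y|,|Z|,|W|$ exceed $\varepsilon^{1/2}$ on $I_k\times J_k$. Their relative changes therefore tend to zero. In particular, $\Phi$ continues to a branch for $G$ that differs from it by $o(1)$. All boundary conditions used for Lemma 1 persist, which proves the first claim.

Under **B3**, the quantities $Z$ and $W$ need only be small, so only the relative changes of $X$ and $Y$ matter. If $\lambda'=\lambda$, then on $I_k\times J_k$ we have

$$|X|,|Y|\ge\exp\big(-(1+O(\zeta))\,2\pi k/\kappa\big).$$

For $c_0<c_1<\kappa/2\pi$ and small $\zeta$, we may thus use all symbols with $N\le k\le c_1\log(1/\varepsilon)$. □

*Remark* Neither half of the criterion extends to $\delta=1$. Take linear local flows as in the Proposition, with $\delta=1$. Join them by flow tubes so that $|a_q|,|b_p|,b_q,a_p$ all equal one constant and $|x(m)|=|y(m)|$. Then $W=Z$ on every passage. If $z=\theta^2+2w$, then (Cu) holds but $w(s)\le w(s')/2$. If $z=-\theta^2+w/2$, then (Cs) holds but $z(s')\le z(s)/2$. The proof of Theorem 1(b) shows that both cycles are trivial. We do not classify the cycles with $\delta'\le1\le\delta$ for which (Cu) or (Cs) fails, nor the cycles between two saddle-foci with $\kappa=0$.
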